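\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{note}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FR}{\bar{F}_{R}}
\newcommand{\FN}{\bar{F}_{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{In-Degree and PageRank of Web pages:\\
Similar power laws from the law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the stochastic model of Litvak, Scheinhardt and Volkovich, the
PageRank of a random Web page is regularly varying if and only if its
In-Degree is, and the ratio of the two tails tends to an explicit
constant. Earlier proofs rely on Tauberian theorems or on uniform
large deviation estimates for a branching tree. We give a short,
self-contained proof of both implications from the weak law of large
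numbers and Markov's inequality. The proof is the same for all
exponents, including integer ones, and it does not require the
In-Degree to be mixed Poisson.
\end{abstract}

\section{Introduction}

Brin and Page~\cite{BrinPage} rank Web pages by the solution of the
linear system
\begin{equation}
PR(i)=c\sum_{j\to i}\frac{1}{d_j}PR(j)+(1-c).
\label{pagerank}
\end{equation}
Here $j\to i$ means that page $j$ links to page $i$, the Out-Degree of
$j$ is $d_j$, and $c\in(0,1)$ is the damping factor. The value $PR(i)$
is called the {\em PageRank} of $i$, and the number of terms in the
sum is its {\em In-Degree}. Measurements going back to Pandurangan et
al.~\cite{Pandurangan} indicate that these two quantities have power
law tails with a common exponent.

Litvak, Scheinhardt and Volkovich~\cite{LSV} explained this by turning
(\ref{pagerank}) into a stochastic equation, in which every page has
Out-Degree $d$. Their main theorem says that the In-Degree has tail
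$x^{-\alpha}L(x)$, with $L$ slowly varying, if and only if the
PageRank has this tail multiplied by
$c^{\alpha}/(d^{\alpha}-c^{\alpha}d)$. They consider a mixed Poisson
In-Degree and a non-integer $\alpha>1$. Following the treatment of the
busy period by de~Meyer and Teugels~\cite{MeyerTeugels}, they expand
Laplace-Stieltjes transforms to order $\lfloor\alpha\rfloor$, compare
the remainders, and apply the Tauberian theorem of Bingham and
Doney~\cite{BinghamDoney}. Volkovich and Litvak~\cite{VL} carried the
transform method over to a more general model.

Probabilistic proofs of the implication from the In-Degree to the
PageRank came later. Volkovich, Litvak and Donato~\cite{VLD} derived
the tail of each finite iterate of the equation from known theorems on
random sums. Jelenkovi\'c and Olvera-Cravioto~\cite{JOC} and
Olvera-Cravioto~\cite{OC} passed from the iterates to the solution,
allowing random weights. The main work there is a large deviation
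bound that holds uniformly over the generations of a weighted
branching tree. Asmussen and Foss~\cite{AF} found a much shorter
argument for the related equation with unit weights and mean In-Degree
less than one. It encodes the tree by a random walk with negative
drift and applies a theorem of Foss and Zachary~\cite{FZ}. In the
PageRank model the mean In-Degree is $d\ge1$, so this encoding is not
available.

The purpose of this paper is to prove the whole equivalence
of~\cite{LSV} by elementary means. The guiding principle is familiar,
and appears as a heuristic in~\cite{AF}: a page has a large PageRank
because it has many incoming links, or because one of them comes from
a page with a large PageRank. The corresponding two-term asymptotics
for random sums are known under regularity assumptions on the tail of
the summands, see Fa\"y et al.~\cite{Fay} and Denisov, Foss and
Korshunov~\cite{DFK}. Here, however, the summands are PageRanks, whose
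tail is the unknown. We therefore express the principle by two
inequalities that require nothing but finite means. The lower bound is
essentially the one noted in the introduction of~\cite{DFK}. The upper
bound uses the first passage argument of
Hoffmann-J{\o}rgensen~\cite{HJ}, and its error term is small relative
to the tail of the random sum itself. This lets us improve Markov's
inequality, by a short induction, to a bound of the correct order. The
constant is then read off from the same two inequalities.

Section~\ref{sec:prelim} fixes the terminology and
Section~\ref{sec:model} recalls the model. The proof is given in
Section~\ref{sec:analysis} and uses no result from the papers above.

\section{Preliminaries}
\label{sec:prelim}

For a nonnegative random variable $X$ we write
$\bar F_X(x)=\PP(X>x)$. Limits are taken as $x\to\infty$ unless stated
otherwise, and $f(x)\sim g(x)$ stands for $f(x)/g(x)\to1$. A positive
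function $L$ is {\em slowly varying} if $L(sx)\sim L(x)$ for each
$s>0$. We call $X$ {\em regularly varying} with index $\alpha$ if
$\bar F_X(x)\sim x^{-\alpha}L(x)$ for such an $L$. In that case
$\bar F_X$ is strictly positive, and
\begin{equation}
\frac{\bar F_X(sx)}{\bar F_X(x)}\to s^{-\alpha}
\quad\mbox{for each } s>0.
\label{rv}
\end{equation}
We need no other property of regular variation.

\section{The model}
\label{sec:model}

Fix $c\in(0,1)$ and a real number $d\ge1$, and put $a=c/d$. The
In-Degree is a random variable $N$ with values in $\{0,1,2,\ldots\}$
and $\EE N=d$. This includes the choice made in~\cite{LSV}, where
$N=N(T)$ counts the points of a unit rate Poisson process up to an
independent time $T$ with mean $d$.

The PageRank is a nonnegative random variable $R$ with finite mean
that satisfies
\begin{equation}
R\stackrel{d}{=}aS_N+(1-c),\qquad
S_t:=\sum_{j=1}^{\lfloor t\rfloor}R_j\quad(t\ge0),
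\label{model}
\end{equation}
where $R_1,R_2,\ldots$ are independent copies of $R$, independent of
$N$. Taking expectations gives $\EE R=c\,\EE R+1-c$, so $\EE R=1$. By
the weak law of large numbers,
\begin{equation}
S_t/t\to1\quad\mbox{in probability as } t\to\infty.
\label{lln}
\end{equation}

\begin{note}\rm
The law of $R$ exists and is unique. Let $(Z_k)$ be a Galton-Watson
process with $Z_0=1$ and offspring distributed as $N$. Then
$(1-c)\sum_{k\ge0}a^kZ_k$ has mean one and solves (\ref{model}).
Conversely, iterating (\ref{model}) $n$ times represents any solution
with mean one as the first $n$ terms of this series plus a nonnegative
remainder with mean $c^n\to0$. This is the solution studied
in~\cite{LSV}, where $\EE R=1$ as well. The equation can have further
solutions, with infinite mean and heavier tails; see Alsmeyer and
Meiners~\cite{AM}.
\end{note}

\section{Analysis}
\label{sec:analysis}

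We first compare the tail of $S_N$ with $\FN(x)+d\FR(x)$, making no
assumption on either tail. Then we show that $\FR/\FN$ is bounded when
$N$ is regularly varying, and finally we identify its limit. Below,
$o(1)$ denotes a nonnegative function that tends to zero.

\begin{lemma}
\label{lem:sum}
For each fixed $\eps\in(0,1)$ and all large $x$,
\begin{align}
\PP(S_N>(1-\eps)x)&\ge(1-o(1))\bigl(\FN(x)+d\FR(x)\bigr),
\label{sumlow}\\
\PP(S_N>(1+4\eps)x)&\le\FN(x)+d\FR(x)+o(1)\,\PP(S_N>\eps x).
\label{sumup}
\end{align}
\end{lemma}

\begin{proof}
{\em Lower bound.} Put $p=\FR(x)$. If $N>x$, then $S_N\ge S_x$. If
$N\le x$, we use that, given $N$, some summand exceeds $x$ with
probability $1-(1-p)^N=p\sum_{j=0}^{N-1}(1-p)^j$. Thus
\[
\PP(S_N>(1-\eps)x)\ge\FN(x)\,\PP(S_x>(1-\eps)x)
+p\,\EE\Bigl[\mathbf{1}_{\{N\le x\}}\sum_{j=0}^{N-1}(1-p)^j\Bigr].
\]
The probability on the right tends to $1$ by (\ref{lln}). Since
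$p\downarrow0$, the expectation tends to $\EE N=d$ by monotone
convergence. This gives (\ref{sumlow}).

{\em Upper bound.} Put $y=\eps x$ and
\[
\eta(x)=\frac{\PP(S_x>x+4y)}{\PP(S_{2y}>y)}+\PP(S_{2y}>3y).
\]
By (\ref{lln}), $\eta(x)$ is defined for large $x$ and tends to zero.
We claim that for every integer $n\ge0$,
\begin{equation}
\PP(S_n>x+4y)\le\mathbf{1}_{\{n>x\}}+n\FR(x)+\eta(x)\,\PP(S_n>y).
\label{fixedn}
\end{equation}
Averaging this over the law of $N$ gives (\ref{sumup}).

For $n>x$ the claim is trivial. For $2y<n\le x$ we have
$S_{2y}\le S_n\le S_x$, so
\[
\PP(S_n>x+4y)\le\PP(S_x>x+4y)\le\eta(x)\,\PP(S_{2y}>y)
\le\eta(x)\,\PP(S_n>y).
\]
For $n\le2y$, let $\tau$ be the first integer $k$ with $S_k>y$. If
$S_n>x+4y$ and none of $R_1,\ldots,R_n$ exceeds $x$, then $\tau\le n$
and $S_\tau\le y+x$, so $S_n-S_\tau>3y$. The event $\{\tau=k\}$ is
independent of $S_n-S_k$, which is distributed as
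$S_{n-k}\le S_{2y}$. Hence
\begin{align*}
\PP(S_n>x+4y)&\le n\FR(x)+\sum_{k=1}^{n}\PP(\tau=k)\,\PP(S_{2y}>3y)\\
&\le n\FR(x)+\eta(x)\,\PP(S_n>y),
\end{align*}
because $\{\tau\le n\}=\{S_n>y\}$. This proves (\ref{fixedn}).
\end{proof}

The stochastic equation turns these bounds into inequalities between
$\FR$ and $\FN$ alone.

\begin{cor}
\label{cor:tails}
Let $0<u<a<v$. There are a number $\delta>0$ and a nonnegative
function $\eta(x)\to0$ such that, for all large $x$,
\begin{align}
\FR(ux)&\ge(1-o(1))\bigl(\FN(x)+d\FR(x)\bigr),\label{low}\\
\FR(vx)&\le\FN(x)+d\FR(x)+\eta(x)\FR(\delta x).\label{up}
\end{align}
\end{cor}

\begin{proof}
Choose $\eps>0$ with $u<(1-\eps)a$ and $(1+4\eps)a<v$, and put
$\delta=a\eps$. By (\ref{model}), we have
$\FR(ux)\ge\PP(S_N>(1-\eps)x)$ and $\FR(\delta x)\ge\PP(S_N>\eps x)$,
and for large $x$ also $\FR(vx)\le\PP(S_N>(1+4\eps)x)$. Now apply
Lemma~\ref{lem:sum}.
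\end{proof}

The next lemma shows that the PageRank cannot have a heavier tail than
the In-Degree.

\begin{lemma}
\label{lem:bound}
If $N$ is regularly varying with index $\alpha\ge1$, then there is a
constant $K$ such that $\FR(z)\le K\FN(z)$ for all $z>0$.
\end{lemma}

\begin{proof}
Since $da=c<1$, we can fix $v>a$ and $\rho$ with $dv<\rho<1$. Note
that $v<1$. Take $\delta$ and $\eta$ as in (\ref{up}), and let $h(x)$
be either $\FN(x)$ or $1/x$. By (\ref{rv}), the ratio $h(x)/h(vx)$
tends to $v^{\alpha}$ or to $v$, hence to a limit at most $v$, and
$h(\delta x)/h(vx)$ has a finite limit. So there is an $x_0>0$ such
that, for $x\ge x_0$, inequality (\ref{up}) holds and
\begin{equation}
d\,h(x)+\eta(x)h(\delta x)\le\rho\,h(vx)
\quad\mbox{for both choices of } h.
\label{contract}
\end{equation}
Put $K=\max\{1/(1-\rho),\,1/\FN(x_0)\}$. We show by induction on $k$
that
\begin{equation}
\FR(z)\le K\FN(z)+\rho^k/z\quad\mbox{for all } z>0.
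\label{induct}
\end{equation}
Letting $k\to\infty$ then proves the lemma.

For $k=0$, (\ref{induct}) follows from Markov's inequality, as
$\EE R=1$. Assume it for some $k$. If $z\le x_0$, then
$\FR(z)\le1\le K\FN(z)$. If $z>x_0$, put $x=z/v>z$. Insert
(\ref{induct}) into the last two terms of (\ref{up}) and use
(\ref{contract}) to get
\[
\FR(z)\le\FN(x)+\rho\bigl(K\FN(z)+\rho^k/z\bigr)
\le(1+\rho K)\FN(z)+\rho^{k+1}/z.
\]
Since $1+\rho K\le K$, this is (\ref{induct}) for $k+1$.
\end{proof}

We can now prove the main result. For $N=N(T)$ and non-integer
$\alpha>1$, it is Theorem~3 in the arXiv version of~\cite{LSV}.

\begin{theorem}
\label{main}
Let $N$ and $R$ be as in Section~\ref{sec:model}, let $\alpha\ge1$,
and let $L$ be slowly varying. Then the two statements below are
equivalent:
\begin{itemize}
\item[(i)] $\FN(x)\sim x^{-\alpha}L(x)$ as $x\to\infty$;
\item[(ii)] $\displaystyle\FR(x)\sim
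\frac{c^{\alpha}}{d^{\alpha}-c^{\alpha}d}\,x^{-\alpha}L(x)$ as
$x\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
The constant in (ii) equals $1/(a^{-\alpha}-d)$, and
$a^{-\alpha}\ge d/c>d$. It therefore suffices to show, under either
hypothesis, that $\FN(x)/\FR(x)\to a^{-\alpha}-d$. Let $0<u<a<v$.

$(i)\to(ii)$. Let $m$ and $M$ be the lower and upper limits of
$\FR(x)/\FN(x)$. They are finite by Lemma~\ref{lem:bound}, and
$\FR(\delta x)/\FN(x)$ stays bounded by the same lemma and (\ref{rv}).
Dividing (\ref{low}) and (\ref{up}) by $\FN(x)$ and using (\ref{rv})
for $N$, we obtain
\[
u^{-\alpha}m\ge1+dm,\qquad v^{-\alpha}M\le1+dM.
\]
Letting $u\uparrow a$ and $v\downarrow a$ gives
$M\le1/(a^{-\alpha}-d)\le m$, as required.

$(ii)\to(i)$. Dividing (\ref{low}) and (\ref{up}) by $\FR(x)$ and
using (\ref{rv}) for $R$, we obtain
\[
v^{-\alpha}-d\le\liminf_{x\to\infty}\frac{\FN(x)}{\FR(x)}
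\le\limsup_{x\to\infty}\frac{\FN(x)}{\FR(x)}\le u^{-\alpha}-d.
\]
Again let $u\uparrow a$ and $v\downarrow a$.
\end{proof}

\section{Discussion}

The difficulty in this problem is to control $\FR$ before anything is
known about its regularity. The transform proof~\cite{LSV} does so by
an induction over moments and a series for the remainder of a Taylor
expansion. The proofs in~\cite{JOC,OC} combine moment estimates,
asymptotics for each finite iterate, and a uniform bound over all
generations of the tree. Here this role is played by the induction
(\ref{induct}). It works because $\FN(x)$ and the Markov bound $1/x$
both satisfy (\ref{contract}), so that each use of the equation
shrinks the Markov term by a fixed factor. Bounding a fixed point by a
supersolution is a standard idea; for regularly varying solutions of
random difference equations, see Grey~\cite{Grey}.

Since no moment beyond the first is used, there is no distinction
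between integer and non-integer exponents, and $\alpha=1$ is covered
whenever the mean In-Degree is finite. The Poisson representation of
the In-Degree is also unnecessary, and the converse implication takes
a single division.

The results of~\cite{VL,JOC,OC} are more general in another direction,
as they allow random weights and a random additive term. We have
treated only the constant Out-Degree model of~\cite{LSV}. The proof of
Lemma~\ref{lem:sum} applies to any independent, identically
distributed nonnegative summands with mean one, so it may be of use
for those models too.

\begin{thebibliography}{99}

\bibitem{AM} G.~Alsmeyer and M.~Meiners. Fixed points of inhomogeneous
smoothing transforms. {\em J. Difference Equ. Appl.} 18:1287--1304,
2012. arXiv:1007.4509.

\bibitem{AF} S.~Asmussen and S.~Foss. Regular variation in a
fixed-point problem for single- and multiclass branching processes and
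queues. {\em Adv. Appl. Probab.} 50A:47--61, 2018. arXiv:1709.05140.

\bibitem{BinghamDoney} N.~H. Bingham and R.~A. Doney. Asymptotic
properties of supercritical branching processes I: The Galton-Watson
process. {\em Adv. Appl. Probab.} 6:711--731, 1974.

\bibitem{BrinPage} S.~Brin and L.~Page. The anatomy of a large-scale
hypertextual Web search engine. {\em Computer Networks and ISDN
Systems} 30:107--117, 1998.

\bibitem{MeyerTeugels} A.~de~Meyer and J.~L. Teugels. On the
asymptotic behaviour of the distributions of the busy period and
service time in $M/G/1$. {\em J. Appl. Probab.} 17:802--813, 1980.

\bibitem{DFK} D.~Denisov, S.~Foss and D.~Korshunov. Asymptotics of
randomly stopped sums in the presence of heavy tails. {\em Bernoulli}
16:971--994, 2010. arXiv:0808.3697.

\bibitem{Fay} G.~Fa\"y, B.~Gonz\'alez-Ar\'evalo, T.~Mikosch and
G.~Samorodnitsky. Modeling teletraffic arrivals by a Poisson cluster
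process. {\em Queueing Systems} 54:121--140, 2006.

\bibitem{FZ} S.~Foss and S.~Zachary. The maximum on a random time
interval of a random walk with long-tailed increments and negative
drift. {\em Ann. Appl. Probab.} 13:37--53, 2003.

\bibitem{Grey} D.~R. Grey. Regular variation in the tail behaviour of
solutions of random difference equations. {\em Ann. Appl. Probab.}
4:169--183, 1994.

\bibitem{HJ} J.~Hoffmann-J{\o}rgensen. Sums of independent Banach
space valued random variables. {\em Studia Math.} 52:159--186, 1974.

\bibitem{JOC} P.~R. Jelenkovi\'c and M.~Olvera-Cravioto. Information
ranking and power laws on trees. {\em Adv. Appl. Probab.}
42:1057--1093, 2010. arXiv:0905.1738.

\bibitem{LSV} N.~Litvak, W.~R.~W. Scheinhardt and Y.~Volkovich.
In-Degree and PageRank of Web pages: Why do they follow similar power
laws? arXiv:math/0607507, 2006. Journal version: {\em Internet Math.}
4:175--198, 2007.

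\bibitem{OC} M.~Olvera-Cravioto. Tail behavior of solutions of linear
recursions on trees. {\em Stochastic Process. Appl.} 122:1777--1807,
2012. arXiv:1108.3809.

\bibitem{Pandurangan} G.~Pandurangan, P.~Raghavan and E.~Upfal. Using
PageRank to characterize Web structure. In {\em COCOON 2002}, LNCS
2387, pages 330--339. Springer, 2002.

\bibitem{VL} Y.~Volkovich and N.~Litvak. Asymptotic analysis for
personalized Web search. {\em Adv. Appl. Probab.} 42:577--604, 2010.

\bibitem{VLD} Y.~Volkovich, N.~Litvak and D.~Donato. Determining
factors behind the PageRank log-log plot. arXiv:0704.2694, 2007.

\end{thebibliography}

\end{document}
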